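\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{Lemm}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf\Large Lipschitz stability for the dynamical anisotropic Maxwell system under observability alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the determination of the permittivity and permeability tensors of the time-dependent Maxwell system from finitely many boundary measurements. We prove Lipschitz stability for all twelve coefficients from four measurements, and for isotropic coefficients from two. The last initial state is generic and the others are explicit. No Carleman estimate is used: the only geometric hypothesis is a high frequency observability inequality. We verify it for non-trapping media with scalar impedance, for their small anisotropic perturbations, and for arbitrarily birefringent media obeying a radial condition. For scalar impedance and observation on the whole boundary, the non-trapping condition is also necessary, up to rays tangent to the boundary.
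\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^3$ be a bounded connected open set with $C^\infty$ boundary $\Gamma$ and outward unit normal $\nu$. Let $T>0$ and $Q=\Omega\times(-T,T)$. The electric and magnetic inductions in a perfectly conducting cavity satisfy
\begin{equation}\label{max}
\begin{array}{ll}
D'-\curl(\mu B)=0,\quad B'+\curl(\lambda D)=0,\quad \dive D=\dive B=0 &\text{in }Q,\\
\nu\times\lambda D=0,\quad \nu\cdot B=0&\text{on }\Gamma\times(-T,T),\\
(D,B)|_{t=0}=(D_0,B_0)&\text{in }\Omega,
\end{array}
\end{equation}
where a prime denotes $\p_t$. The inverse permittivity $\lambda$ and the inverse permeability $\mu$ are real, symmetric, positive definite $3\times3$ matrices, smooth on $\overline\Omega$. We call $M=\mathrm{diag}(\lambda,\mu)$ a \emph{medium}. It is \emph{isotropic} if $\lambda$ and $\mu$ are scalar. It has \emph{scalar impedance} if $\mu=\beta\lambda$ for some function $\beta$. In that case both polarizations travel along the geodesics of $g=(\beta\det\lambda)^{-1}\lambda$, see \cite{KLS}. A general medium is birefringent, and its characteristics have variable multiplicity.

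Put $U=(D,B)$ and $\RR(E,H)=(\curl H,-\curl E)$. With domain $H_0(\curl,\Omega)\times H(\curl,\Omega)$, the operator $\RR$ is skew-adjoint in $L^2(\Omega)^6$. Hence $A_M=\RR M$ is skew-adjoint for the product $\langle M\cdot,\cdot\rangle$, and \eqref{max} is solved by $U(t)=e^{tA_M}U_0$. A pair of vector fields is called divergence free if both fields are. We write
\[
\norm{V}_{(j)}=\sum_{i\le j}\sup_{|t|\le T}\norm{\p_t^iV(t)}_{H^{j-i}(\Omega)}.
\]
Duhamel's formula, differentiation in time and the regularity theorem for div--curl systems \cite{We} give the following standard estimates.

\begin{Lemm}\label{wp}
Let $V'=A_MV+F$, where $V(0)$ and $F(t)$ are divergence free and supported in a fixed compact subset of $\Omega$. Then, for $j\geq1$,
\[
\norm{V}_{(j)}\le C\big(\norm{V(0)}_{H^j}+\norm{F}_{(j)}\big),\qquad
\norm{V}_{(1)}\le C\big(\norm{V(0)}_{H^1}+\norm{F}_{C^1([-T,T];L^2)}\big).
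\]
The constants are uniform when $M$ is bounded below and bounded in $C^{j+1}$.
\end{Lemm}

The purpose of this paper is to recover $M$, with Lipschitz stability, from the boundary values of finitely many solutions of \eqref{max}, and to identify the geometric condition under which this is possible.

\subsection{The inverse problem}
Our starting point is the work of Bellassoued, Cristofol and Soccorsi \cite{BCS}. They proved H\"older stability for isotropic media from two measurements on the whole boundary. They assumed that
\begin{equation}\label{bcs}
\tfrac32\,|\nabla\log(\lambda\mu)|\,|x-x_0|<1\quad\text{on }\overline\Omega
\end{equation}
for some $x_0\notin\overline\Omega$. This condition makes $|x-x_0|^2$ strictly convex along geodesics. It is imposed by their Carleman estimate, and they describe it as technical. One would like to know which condition is really needed, and whether anisotropic media can be treated.

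The use of Carleman estimates in such problems goes back to Bukhgeim and Klibanov \cite{BK}. It gives Lipschitz stability for scalar wave equations \cite{IY,KY}. We refer to the book \cite{BY} for systems and to \cite{DD} for a recent contribution. The method needs a pseudoconvex weight or, in the geometric form due to Stefanov and Uhlmann \cite{SU}, a strictly convex foliation. Observability only needs the geometric control condition of Bardos, Lebeau and Rauch \cite{BLR}. It is known for scalar equations that observability gives stability of the linearized problem up to a finite dimensional kernel, see Puel and Yamamoto \cite{PY} and \cite{SU}. Convexity is what has been used to show that this kernel is trivial. Observability alone has been used with infinitely many initial states \cite{ACT}.

For Maxwell's system, Carleman estimates are available for isotropic media \cite{EINT,BCS} and for special types of anisotropy \cite{LY}. We know of none for general birefringent media, although Eller \cite{El} proved their observability by multipliers. With infinitely many measurements and zero initial data, interior uniqueness is known for scalar impedance \cite{KLS,KSU}. For boundary determination of general tensors see \cite{HT}.

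Our result improves on these works in two ways.
\begin{itemize}
\item Pseudoconvexity is replaced by observability. For scalar impedance and full boundary data, the resulting condition is essentially necessary.
\item The tensors $\lambda$ and $\mu$ are unrelated. All twelve coefficients are recovered, with Lipschitz stability, from four measurements.
\end{itemize}
The compactness part of the proof follows \cite{PY,SU}. There are two new steps. First, three screw fields make the problem elliptic, because of their Lie brackets. Second, one further state removes the kernels for all observable media at once. This rests on a commutation identity, which shows that a nonzero perturbation is seen by very many states, and on a covering argument. Such covering arguments come from the theory of prevalent embeddings \cite{HK}. The idea of packing many experiments into one input appears, for sources outside the medium, in \cite{HLO,FK}.

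\subsection{Notation and statement of the main results}
Fix a compact set $K\subset\Omega$, a nonempty open set $\Gamma_0\subset\Gamma$ and a medium $M^\sharp$. As in \cite{BCS}, the coefficients are known near the boundary. We let $\MM$ be the set of media equal to $M^\sharp$ outside $K$, with the $C^\infty$ topology. We observe the trace of $U$ on $\Sigma_0=\Gamma_0\times(-T,T)$, and we use the data space of \cite{BCS},
\[
\HH=H^3(-T,T;L^2(\Gamma_0))\cap H^2(-T,T;H^1(\Gamma_0)).
\]
For isotropic media this trace consists of the tangential part of $B$ and the normal part of $D$.

We call $\KK\subset\MM$ \emph{observable} if there are an interval $I=(-T_0,T_0)$ with $T_0<T$, a compact neighbourhood $K'\subset\Omega$ of $K$ and a constant $C$ such that
\begin{equation}\label{obs}
\norm{V(0)}_{L^2(\Omega)}\le C\Big(\norm{V}_{H^1(\Gamma_0\times I)}+\norm{F}_{L^2(\Omega\times I)}+\norm{V(0)}_{H^{-1}(\R^3)}\Big).
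\end{equation}
This is required for all $M\in\KK$ and all $V\in C^1(\overline I;L^2)\cap C(\overline I;H^1)$ solving $V'=A_MV+F$, with $V(0)$ and $F(t)$ divergence free and supported in $K'$. Because of its last term, \eqref{obs} concerns high frequencies only. It does not presuppose any unique continuation property.

We next describe the initial states. Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $K$. For $j=1,2,3$ put
\begin{equation}\label{screw}
S_j(x)=e_j+e_j\times x=\curl b_j,\qquad b_j=\tfrac12\big(e_j\times x-|x|^2e_j\big),\qquad
U_0^j=\big(\curl(\chi b_j),\curl(\chi b_j)\big).
\end{equation}
Thus $U_0^j=(S_j,S_j)$ near $K$. Let $\TT$ be a flat torus whose period cube contains $\overline\Omega$, and let $k\ge5$ be an integer. A potential $a\in H^{k+1}(\TT;\R^6)$ defines the state
\[
U_0^a=\RR(\chi a)\in H^k(\Omega)^6 .
\]
Let $(\psi_n)$ be an orthonormal basis of $H^{k+3}(\TT;\R^6)$ made of trigonometric monomials, and let $(g_n)$ be independent standard Gaussian variables. The law $\mathbb P_k$ of $\sum g_n\psi_n$ is carried by $H^{k+1}(\TT;\R^6)$ and charges every nonempty open subset of this space. We denote by $U_i^j$ and $U_i^a$ the solutions of \eqref{max} in the medium $M_i$, with initial states $U_0^j$ and $U_0^a$. The curl of a matrix is taken column by column, in each diagonal block.

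\begin{theo}\label{T1}
There is a set $\mathcal A_k$ of potentials, of full $\mathbb P_k$-measure, with the following property. Let $a\in\mathcal A_k$, and let $\KK_1,\KK_2\subset\MM$ be any compact sets such that $\KK_1$ is observable. Then there is $C>0$ such that, for all $M_1\in\KK_1$ and $M_2\in\KK_2$,
\[
\norm{M_1-M_2}_{H^1(\Omega)}+\norm{\curl(M_1-M_2)}_{H^1(\Omega)}
\le C\Big(\sum_{j=1}^3\norm{U_1^j-U_2^j}_{\HH}+\norm{U_1^a-U_2^a}_{L^2(\Sigma_0)}\Big).
\]
For fixed $\KK_1$ and $\KK_2$, such an estimate holds for all $a$ in an open dense subset of $C^\infty(\TT;\R^6)$.
\end{theo}

\begin{theo}\label{T2}
Suppose in addition that $\KK_1$ and $\KK_2$ consist of isotropic media. Then, for $a\in\mathcal A_k$ and for $a$ in an open dense subset of $C^\infty(\TT;\R^6)$,
\begin{equation}\label{iso1}
\norm{M_1-M_2}_{H^{3/2}(\Omega)}\le C\Big(\norm{U_1^1-U_2^1}_{\HH}+\norm{U_1^a-U_2^a}_{L^2(\Sigma_0)}\Big).
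\end{equation}
If, moreover, each of the two fields forming $U_0^a$ is linearly independent of $S_1$ at every point of $K$, then
\begin{equation}\label{iso2}
\norm{\lambda_1-\lambda_2}_{H^2(\Omega)}+\norm{\mu_1-\mu_2}_{H^2(\Omega)}\le C\Big(\norm{U_1^1-U_2^1}_{\HH}+\norm{U_1^a-U_2^a}_{\HH}\Big).
\end{equation}
\end{theo}

To make the hypothesis explicit, we introduce two conditions on a medium $M$ and a time $T_0<T$.

\smallskip\noindent{\bf Assumption (G1).} $M$ has scalar impedance. Every unit speed geodesic with $\gamma(0)\in K$ leaves $\overline\Omega$, forwards or backwards, in a time less than $T_0$. Until it does, it meets $\Gamma$ only at points of $\Gamma_0$.

\smallskip\noindent{\bf Assumption (G2).} $\Gamma_0=\Gamma$, and there are $x_0\in\R^3$ and $\rho>0$ such that, as quadratic forms on $\overline\Omega$,
\[
(x-x_0)\cdot\nabla M\le(1-\rho)M .
\]
Furthermore $T_0>\rho^{-1}c_0^{-1/2}\max_{\overline\Omega}|x-x_0|$, where $c_0=\lambda_0\mu_0$ and $\lambda_0,\mu_0>0$ are lower bounds for the eigenvalues of $\lambda,\mu$.

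\smallskip
Assumption (G2) is the usual multiplier condition, compare \cite{El}. It places no limit on the strength of the birefringence.

\begin{theo}\label{T3}
\begin{enumerate}
\item[(i)] If $M\in\MM$ satisfies (G1) or (G2), then some neighbourhood of $M$ in $\MM$ is observable.
\item[(ii)] Let $M\in\MM$ have scalar impedance. Suppose that a unit speed geodesic, with $\gamma(0)$ in the interior of $K$, stays in $\Omega$ for $|t|\le T$. Take any finite family of smooth, divergence free states compactly supported in $\Omega$, and any $s\geq0$. Then there are media $M_n\to M$ in $\MM$, with $M_n-M$ scalar and nonzero, such that the corresponding solutions satisfy
\[
\sum_j\norm{U^j_{M_n}-U^j_M}_{H^s(\Gamma\times(-T,T))}=o\big(\norm{M_n-M}_{L^2(\Omega)}\big).
\]
\end{enumerate}
\end{theo}

By (i) and a finite covering, every compact set of media satisfying (G1) or (G2) has an observable neighbourhood. Theorem \ref{T1} therefore applies to such media and to their small anisotropic perturbations. When $\Gamma_0=\Gamma$, the only gap between (G1) and (ii) consists of geodesics that touch $\Gamma$ without crossing it, and of the limiting values of $T$ and $\gamma(0)$.

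Condition \eqref{bcs} implies (G1) for $\Gamma_0=\Gamma$ and large $T_0$. So \eqref{iso2} is the estimate of \cite{BCS}, with the same norms and the same number of measurements, but with exponent one and without \eqref{bcs}.

There is a price. The coefficients are smooth, one state is generic, and the constant is not explicit. As in \cite{BCS}, the initial states do not vanish. A count of unknown functions suggests that at least three measurements are needed in Theorem \ref{T1}. We do not know whether the fourth can be dropped.

Theorem \ref{T3}(i) is proved in Section 2. Section 3 contains the proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}(ii).

\section{Observability estimate for Maxwell's system}
We use microlocal defect measures \cite{Ge,Ta}. Arguing with a sequence of media gives the uniformity in Theorem \ref{T3}(i) without any analysis of the multiple characteristics of the perturbed media.

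\subsection{The setting}
Let $M$ satisfy (G1) or (G2), and let $I=(-T_0,T_0)$. The set $K'$ is chosen in \S\ref{sG1} under (G1), and is arbitrary under (G2). Suppose that \eqref{obs} fails on every neighbourhood of $M$. Then there are $M_n\to M$ and solutions of $V_n'=A_{M_n}V_n+F_n$ for which $\norm{V_n(0)}_{L^2}=1$, while the three norms on the right of \eqref{obs} tend to zero. After extracting a subsequence, the energy identity gives
\begin{equation}\label{en}
\int_\Omega M_nV_n(t)\cdot V_n(t)\,dx\longrightarrow \mathsf e>0\quad\text{uniformly on }I .
\end{equation}
Every weak limit of $V_n$ is a weak solution with zero data. Hence $V_n\rightharpoonup0$ in $L^2(\Omega\times I)$.

For small $r>0$ let $\Omega'=\Omega\cup\{y+s\nu(y):y\in\Gamma_0,\ |s|<r\}$. Extend $M^\sharp$, and thereby $M$ and $M_n$, smoothly to $\Omega'$. Extend $V_n$ by
\[
V_n(y+s\nu(y),t)=V_n(y,t),\qquad 0<s<r.
\]
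The extended field is in $H^1_{\rm loc}(\Omega'\times I)$, and it tends to zero in $H^1((\Omega'\setminus\overline\Omega)\times I)$. Put $u_n=M_nV_n$, $m_n=M_n^{-1}$, $m=M^{-1}$ and $P_n=m_n\p_t-\RR$. Then
\begin{equation}\label{small}
P_nu_n\to0,\qquad \dive(m_nu_n)\to0\qquad\text{in }L^2(\Omega'\times I),
\end{equation}
where the divergence is taken in each block. The operator $P=m\p_t-\RR$ has symbol $ip$, where $p$ is the real symmetric matrix
\[
p(x,\tau,\xi)=\tau m(x)-\mathsf r(\xi),\qquad \mathsf r(\xi)(E,H)=(\xi\times H,-\xi\times E).
\]

Along a further subsequence, $u_n$ has a defect measure $\mm$. This is a nonnegative Hermitian matrix measure on the cosphere bundle of $\Omega'\times I$ such that
\[
\langle\mathsf Bu_n,u_n\rangle\to\int\tr(b\,d\mm)
\]
for every compactly supported classical operator $\mathsf B$ of order zero with principal symbol $b$. We set $\nn=\tr(m\,\mm)$.

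\begin{Lemm}\label{defect}
The measure $\mm$ vanishes over $\Omega'\setminus\overline\Omega$ and has its range in $\ker p$. On its support, $|\tau|\ge c_0^{1/2}|\xi|>0$. If $q$ is a smooth scalar symbol, homogeneous of degree zero and compactly supported in $(x,t)$, then
\begin{equation}\label{transp}
\int\tr(\{p,q\}\,d\mm)=0,\qquad \{p,q\}=m\,\p_tq-\mathsf r(\nabla_xq)-\tau\sum_j\p_{x_j}m\,\p_{\xi_j}q .
\end{equation}
\end{Lemm}
\begin{proof}
The first claim holds because $u_n\to0$ outside $\overline\Omega$. Since $m_n\to m$, it follows from \eqref{small} that $Pu_n$ and $\dive(mu_n)$ tend to zero in $H^{-1}_{\rm loc}$. By the localization principle, the range of $\mm$ consists of vectors $(E,H)=(\lambda D,\mu B)$ with
\[
\tau D=\xi\times H,\qquad \tau B=-\xi\times E,\qquad \xi\cdot D=\xi\cdot B=0.
\]
If $\xi=0$, such a vector vanishes. If $\tau=0$, then $E$ and $H$ are parallel to $\xi$, so $E\cdot D=H\cdot B=0$ and it vanishes again. Otherwise, for a nonzero vector we have $D\neq0$ and
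\[
\tau^2D\cdot E=(\xi\times E)\cdot\mu(\xi\times E)\ge\mu_0|\xi|^2\frac{(D\cdot E)^2}{|D|^2}\ge c_0|\xi|^2\,D\cdot E .
\]
Here we used that $D\perp\xi$.

Let $\mathsf Q$ be a scalar operator with principal symbol $q$. Since $P_n$ is formally skew-adjoint, \eqref{small} gives $\langle[P_n,\mathsf Q]u_n,u_n\rangle\to0$. The commutator $[P_n-P,\mathsf Q]=[(m_n-m)\p_t,\mathsf Q]$ tends to zero in operator norm on $L^2$. Finally, $[P,\mathsf Q]$ has order zero and principal symbol $\{p,q\}$. This proves \eqref{transp}.
\end{proof}

\subsection{Media with scalar impedance}\label{sG1}
Assume (G1). This condition is open with respect to the initial point, direction and time. So there are $t_1>0$ and compact neighbourhoods $K'\subset\operatorname{int}K''\subset K''\subset\Omega$ of $K$ with the following property. Every geodesic lying in $K''$ at some time $|t|\le t_1$ reaches $\Omega'\setminus\overline\Omega$ at a time in $I$, without leaving $\Omega'$.

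The nonzero eigenvalues of $m^{-1}\mathsf r(\xi)$ are $\pm|\xi|_g$, and each has constant multiplicity two. On the sheet $\tau=\pm|\xi|_g$, first order perturbation of these eigenvalues gives
\[
\langle\{p,q\}v,w\rangle=\{\tau\mp|\xi|_g,q\}\,\langle mv,w\rangle,\qquad v,w\in\ker p .
\]
Thus \eqref{transp} says that $\nn$ is invariant under the geodesic flow. As $\nn$ vanishes outside $\overline\Omega$, it vanishes over $\operatorname{int}K''\times(-t_1,t_1)$. Hence $V_n\to0$ locally in $L^2$ on that set.

On the other hand, $V_n(0)$ and $F_n(t)$ are supported in $K'$. By finite speed of propagation, $V_n(t)$ is supported in a fixed compact subset of $\operatorname{int}K''$ for small $|t|$. This contradicts \eqref{en}.

\subsection{Birefringent media}
Assume (G2). Now $\Omega'$ is a neighbourhood of $\overline\Omega$, and \eqref{en} gives
\[
\int\theta(t)\,d\nn=\mathsf e\int\theta\,dt,\qquad\theta\in C_c(I).
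\]
Let $h=(x-x_0)\cdot\xi/\tau$. On the support of $\mm$ we have $|h|\le\ell:=c_0^{-1/2}\max_{\overline\Omega}|x-x_0|$. In \eqref{transp} take $q=\theta(t)h$, with $0\le\theta\in C_c^\infty(I)$, multiplied by cutoffs in $x$ and $(\tau,\xi)$ that equal $1$ near the support of $\mm$. Since $\mathsf r(\xi)=\tau m$ on $\ker p$, we obtain
\[
\int\theta\,\tr\big((m+(x-x_0)\cdot\nabla m)\,d\mm\big)=\int\theta'h\,d\nn .
\]
By (G2),
\[
m+(x-x_0)\cdot\nabla m=m\big(M-(x-x_0)\cdot\nabla M\big)m\ge\rho m .
\]
Therefore $\rho\int\theta\le\ell\int|\theta'|$. Letting $\theta$ approach the indicator function of $I$, with $\int|\theta'|=2$, gives $\rho T_0\le\ell$. This contradicts (G2), and Theorem \ref{T3}(i) is proved.

\section{Inverse problem}
The proof of Theorems \ref{T1} and \ref{T2} has four steps. We first regard the difference of the two media as an independent unknown $\delta$ in a linear problem. We then show that the explicit states control $\delta$ up to a compact term, and that every $\delta$ invisible to them is smooth. Next we show that a generic state detects every smooth $\delta$. A compactness argument concludes.

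\subsection{The linearized inverse problem}
For $s\ge0$, let $X_s$ be the space of symmetric matrices $\delta=\mathrm{diag}(\delta_\lambda,\delta_\mu)$, supported in $K$, for which
\[
\norm{\delta}_{X_s}=\norm{\delta}_{H^s(\R^3)}+\norm{\curl\delta}_{H^s(\R^3)}<\infty .
\]
For scalar blocks this norm is equivalent to that of $H^{s+1}$. The inclusion $X_s\subset X_0$ is compact when $s>0$. For a vector field $D$,
\begin{equation}\label{leib}
\curl(\delta_\lambda D)=\sum_iD_i\curl(\delta_\lambda e_i)+\sum_i\nabla D_i\times\delta_\lambda e_i .
\end{equation}
It follows that $\norm{\RR(\delta U)}_{L^2}\le C\norm{\delta}_{X_0}\norm{U}_{W^{1,\infty}}$. It also follows that $\RR(\delta U)\in H^s$ if $\delta\in X_s$ and $U$ is smooth.

Consider a triple $\sigma=(M_1,M_2,\delta)\in\MM\times\MM\times X_0$, and write $A_i=A_{M_i}$. From now on, a \emph{state} is a divergence free element of $H^5(\Omega)^6$ supported in $\operatorname{supp}\chi$. For a state $U_0$, define $W=W(\sigma,U_0)$ by
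\begin{equation}\label{lin}
W'=A_1W+\RR(\delta U),\qquad W(0)=0,\qquad U(t)=e^{tA_2}U_0 .
\end{equation}
This is linear in $\delta$ and in $U_0$. When $\delta=M_1-M_2$, it is exactly the difference $e^{tA_1}U_0-e^{tA_2}U_0$.

By Lemma \ref{wp} and the embedding $H^3\subset W^{1,\infty}$, the fields $U,U',U''$ are bounded in $W^{1,\infty}$, and
\begin{equation}\label{bound}
\norm{W}_{(1)}\le C\norm{\delta}_{X_0}\norm{U_0}_{H^5}.
\end{equation}
If $\delta$ is smooth, then also $\norm{W}_{(4)}<\infty$.

We shall use the following elliptic property repeatedly:
\begin{equation}\label{ell}
\norm{Z}_{H^{s+1}}\le C\big(\norm{A_1Z}_{H^s}+\norm{Z}_{H^s}\big)\qquad\text{if }\dive Z=0,\ \operatorname{supp}Z\subset K.
\end{equation}
Here finiteness of the right side implies finiteness of the left side.

\subsection{Preliminary estimates}
We treat the two theorems together. In the \emph{anisotropic case} we set $\mathcal J=\{1,2,3\}$ and $\vartheta=1$. In the \emph{isotropic case} the blocks of $\delta$ are scalar, and we set $\mathcal J=\{1\}$ and $\vartheta=1/2$.

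\begin{Lemm}\label{alg}
Let $s\geq 0$ and $\delta\in X_s$. If $\RR(\delta U_0^j)\in H^{s+1}$ for all $j\in\mathcal J$, then $\delta\in X_{s+\vartheta}$ and
\[
\norm{\delta}_{X_{s+\vartheta}}\le C\Big(\sum_{j\in\mathcal J}\norm{\RR(\delta U_0^j)}_{H^{s+1}}+\norm{\delta}_{X_s}\Big).
\]
\end{Lemm}
\begin{proof}
Let $d$ be either block of $\delta$. The hypothesis says that $\curl(dS_j)\in H^{s+1}$. Each regularity statement below comes with the corresponding estimate.

\emph{Anisotropic case.} Write
\[
dS_j=\nabla f_j+\alpha_j,\qquad f_j=\Delta^{-1}\dive(dS_j),\qquad\alpha_j=-\Delta^{-1}\curl\curl(dS_j).
\]
Then $f_j\in H^{s+1}_{\rm loc}$ and $\alpha_j\in H^{s+2}_{\rm loc}$. We regard $S_j$ as a derivation. Since $d$ is symmetric, $S_i\cdot dS_j=S_j\cdot dS_i$. Hence
\begin{equation}\label{s1}
S_if_j-S_jf_i\in H^{s+2}_{\rm loc}.
\end{equation}
Apply $S_l$ and sum over the cyclic permutations $(i,j,l)$ of $(1,2,3)$. The second derivatives cancel, and we are left with
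\begin{equation}\label{s2}
\sum_{\rm cyc}[S_i,S_j]f_l\in H^{s+1}_{\rm loc}.
\end{equation}

We claim that the first order system \eqref{s1}--\eqref{s2} has injective symbol. By \eqref{screw},
\[
S_j\cdot\xi=(\xi+x\times\xi)_j,\qquad [S_i,S_j]=-2e_l-e_l\times x\quad\text{for $(i,j,l)$ cyclic}.
\]
For $\xi\ne0$, the vector $\xi+x\times\xi$ is nonzero. In particular, the $S_j$ form a frame at every point. A vector annihilated by the symbol of \eqref{s1} has the form $c(\xi+x\times\xi)$. On this vector the symbol of \eqref{s2} equals, up to a factor $i$,
\[
-c\,(\xi+x\times\xi)\cdot(2\xi+x\times\xi)=-c\,\big(2|\xi|^2+|x\times\xi|^2\big).
\]
This vanishes only if $c=0$, which proves the claim.

By interior elliptic regularity, $f_j\in H^{s+2}_{\rm loc}$. Thus $dS_j\in H^{s+1}$ for all $j$, and so $d\in H^{s+1}$. Now \eqref{leib}, applied to the frame $(S_j)$, gives $\curl d\in H^{s+1}$.

\emph{Isotropic case.} Here $d\in H^{s+1}$ is scalar, so $\nabla d\times S_1=\curl(dS_1)-2d\,e_1\in H^{s+1}$. The field $S_1=(1,-x_3,x_2)$ is orthogonal to
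\[
Y_2=\p_2+x_3\p_1,\qquad Y_3=\p_3-x_2\p_1 .
\]
Therefore $Y_2d$ and $Y_3d$ belong to $H^{s+1}$. Since $[Y_2,Y_3]=-2\p_1$, these fields satisfy H\"ormander's condition at step two. The subelliptic theorem for such fields \cite{RS} says that a compactly supported $v$ with $v,Y_2v,Y_3v\in H^r$ belongs to $H^{r+1/2}$. Hence $d\in H^{s+3/2}$.
\end{proof}

\begin{Lemm}\label{fred}
Let $\KK_1,\KK_2\subset\MM$ be compact, with $\KK_1$ observable, and let $U_0$ be a state. There is $C$ such that, for all $M_i\in\KK_i$ and all smooth $\delta$,
\[
\norm{\RR(\delta U_0)}_{H^1}\le C\big(\norm{W(\sigma,U_0)}_{\HH}+\norm{\delta}_{X_0}\big).
\]
\end{Lemm}
\begin{proof}
Put $G=\RR(\delta U_0)$ and $V=W''$. By \eqref{lin},
\[
V'=A_1V+\RR(\delta U''),\qquad V(0)=A_1G+\RR(\delta U'(0)).
\]
The source and the initial value are divergence free and supported in $K$. The $L^2$ norms of $G$, $\RR(\delta U'(0))$ and $\RR(\delta U'')$ are at most $C\norm{\delta}_{X_0}$. Hence $\norm{V(0)}_{H^{-1}}\le C\norm{\delta}_{X_0}$ as well. Then \eqref{obs} gives
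\[
\norm{A_1G}_{L^2}\le C\big(\norm{W}_{\HH}+\norm{\delta}_{X_0}\big),
\]
and \eqref{ell} finishes the proof.
\end{proof}

\begin{Lemm}\label{reg}
Let $\{M_1\}$ be observable, $M_2\in\MM$ and $\delta\in X_0$. If $W(\sigma,U_0^j)=0$ on $\Sigma_0$ for all $j\in\mathcal J$, then $\delta$ is smooth.
\end{Lemm}
\begin{proof}
Fix $j\in\mathcal J$ and let $W=W(\sigma,U_0^j)$. The solution $U=e^{tA_2}U_0^j$ is smooth, so $F=\RR(\delta U)$ belongs to $C^\infty(\R;L^2)$. Define divergence free distributions, supported in $K$, by
\begin{equation}\label{rec}
Z_0=0,\qquad Z_{l+1}=A_1Z_l+\p_t^lF(0).
\end{equation}

We first show that every $Z_l$ is in $L^2$. Let $W^\eta$ and $F^\eta$ be the convolutions in time of $W$ and $F$ with a mollifier supported in $(-\eta,\eta)$. Put $Z_l^\eta=\p_t^lW^\eta(0)$. For small $\eta$, the field $W^\eta$ vanishes on $\Gamma_0\times I$, and $Z_l^\eta$ is supported in $K'$ by finite speed of propagation. We may therefore apply \eqref{obs} to $\p_t^{l+1}W^\eta$. Since $Z^\eta_{l+1}=A_1Z^\eta_l+\p_t^lF^\eta(0)$, this gives
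\[
\norm{Z_{l+1}^\eta}_{L^2}\le C\Big(\norm{\p_t^{l+1}F^\eta}_{L^2(\Omega\times I)}+\norm{Z^\eta_{l+1}}_{H^{-1}}\Big)\le C_l\Big(1+\norm{Z_l^\eta}_{L^2}\Big),
\]
with $C_l$ independent of $\eta$. Also $Z_0^\eta\to0$ in $L^2$. By induction, $Z_l^\eta$ is bounded in $L^2$ and converges to $Z_l$ in the sense of distributions. Thus $Z_l\in L^2$.

Now suppose that $\delta\in X_s$ for some $s\ge0$. Then every $\p_t^lF(0)$ is in $H^s$. If all the $Z_l$ belong to $H^r$ for some $0\le r\le s$, then \eqref{rec} and \eqref{ell} show that they all belong to $H^{r+1}$. After finitely many steps we find
\[
\RR(\delta U_0^j)=Z_1\in H^{s+1}.
\]
This holds for each $j\in\mathcal J$, so $\delta\in X_{s+\vartheta}$ by Lemma \ref{alg}. Iterating from $s=0$ proves the lemma.
\end{proof}

\subsection{The last measurement}
For a smooth triple $\sigma$, set
\[
L_\sigma a=W(\sigma,U_0^a)|_{\Sigma_0}.
\]
By Lemma \ref{wp}, $L_\sigma$ is bounded from $H^6(\TT;\R^6)$ to $H^2(\Sigma_0)^6$. Its restriction to $H^{k+3}(\TT;\R^6)$ is therefore compact. Let $s_1(\sigma)\ge s_2(\sigma)\ge\dots$ be the singular values of this restriction. Recall that $s_J(\sigma)$ is the distance from it to the operators of rank less than $J$.

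\begin{Lemm}\label{sing}
If $\sigma$ is smooth, $\{M_1\}$ is observable and $\delta\ne0$, then there is $c>0$ such that $s_J(\sigma)\ge cJ^{-k-2}$ for all $J\ge1$.
\end{Lemm}
\begin{proof}
Differentiating \eqref{lin} in time gives, for a smooth state $U_0$, the commutation identity
\begin{equation}\label{comm}
e^{tA_1}\RR(\delta U_0)=\p_tW(\sigma,U_0)-W(\sigma,A_2U_0).
\end{equation}
Let $a$ be a smooth potential whose support lies in the interior of $\{\chi=1\}$. Then $U_0^a=\RR a$, and $A_2U_0^a=U_0^{\hat a}$ with $\hat a=M_2\RR a$. We apply \eqref{obs}, with $F=0$, to the left side of \eqref{comm}:
\begin{equation}\label{low}
\norm{\RR(\delta\RR a)}_{L^2}\le C\Big(\norm{L_\sigma a}_{H^2(\Sigma_0)}+\norm{L_\sigma\hat a}_{H^2(\Sigma_0)}+\norm{a}_{H^1}\Big).
\end{equation}

Suppose that $\delta_\lambda\neq0$. The case $\delta_\mu\ne0$ is symmetric. Choose a unit vector $w$ and a small ball $B_0\subset K$ on which $|w\cdot\delta_\lambda w|\ge c>0$. Choose orthonormal vectors $\xi,v$ with $\xi\times v=w$. Let $\varphi$ be a cutoff equal to $1$ on $B_0$ and supported in the interior of $\{\chi=1\}$. Fix $\omega$ so large that $2\pi/\omega$ is less than the radius of $B_0$. Let $E_N$ be the $N$-dimensional space spanned by the functions $\cos(l\omega y)$, $N<l\le2N$, with the $L^2$ norm over one period. For $f\in E_N$ put
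\[
a=\big(0,\ \varphi(x)f(\xi\cdot x)\,v\big).
\]
Then $\norm{a}_{H^j}\le C_jN^j\norm{f}$ for every $j$. The second component of $\RR(\delta\RR a)$ is
\[
-\varphi\,f''(\xi\cdot x)\,\xi\times\delta_\lambda w+O_{L^2}(N\norm f).
\]
On $B_0$ we have $|\xi\times\delta_\lambda w|\ge|w\cdot\delta_\lambda w|\geq c$. The choice of $\omega$ gives $\norm{f''(\xi\cdot x)}_{L^2(B_0)}\ge cN^2\norm f$. For large $N$, \eqref{low} therefore yields
\begin{equation}\label{low2}
N^2\norm{f}\le C\big(\norm{L_\sigma a}_{H^2(\Sigma_0)}+\norm{L_\sigma\hat a}_{H^2(\Sigma_0)}\big),\qquad f\in E_N .
\end{equation}

Take $N=2J$, and let $\mathsf F:H^{k+3}(\TT;\R^6)\to H^2(\Sigma_0)^6$ have rank less than $J$. The equations $\mathsf Fa=\mathsf F\hat a=0$ are fewer than $N$ linear conditions on $f$, so they have a solution $f\neq0$. For this $f$, the right side of \eqref{low2} is at most
\[
C\norm{L_\sigma-\mathsf F}\big(\norm a_{H^{k+3}}+\norm{\hat a}_{H^{k+3}}\big)\le C\norm{L_\sigma-\mathsf F}N^{k+4}\norm f .
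\]
Thus $s_J(\sigma)\ge cJ^{-k-2}$ for large $J$. The remaining values of $J$ follow by monotonicity.
\end{proof}

The next lemma handles all triples simultaneously. The point is that smooth triples have far fewer degrees of freedom, at a given precision, than there are states which detect them.

\begin{Lemm}\label{gen}
There is a set $\mathcal A_k$ of full $\mathbb P_k$-measure with the following property. If $a\in\mathcal A_k$, then $L_\sigma a\ne0$ for every smooth triple $\sigma$ such that $\{M_1\}$ is observable and $\delta\ne0$.
\end{Lemm}
\begin{proof}
Let $\kappa=6(k+4)+5$. For $n\in\mathbb N$, let $\mathcal S_n$ be the set of smooth triples such that
\[
\norm{\sigma}_{C^\kappa}\le n,\qquad M_1,M_2\ge n^{-1},\qquad s_J(\sigma)\ge n^{-1}J^{-k-2}\quad\text{for all }J .
\]
By Lemma \ref{sing}, every triple in the statement belongs to some $\mathcal S_n$. It suffices to show that, for each $n$, the set
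\[
\mathcal N_n=\{a:\ \norm a_{H^6}\le n,\ L_\sigma a=0\text{ for some }\sigma\in\mathcal S_n\}
\]
has outer measure zero. We need three facts.

\emph{Dependence on $\sigma$.} Let $\sigma,\tilde\sigma\in\mathcal S_n$. The corresponding solutions of \eqref{lin} satisfy
\begin{align*}
(U-\tilde U)'&=A_2(U-\tilde U)+\RR\big((M_2-\tilde M_2)\tilde U\big),\\
(W-\tilde W)'&=A_1(W-\tilde W)+\RR\big((M_1-\tilde M_1)\tilde W+(\delta-\tilde\delta)U+\tilde\delta(U-\tilde U)\big).
\end{align*}
Both differences have zero initial data, and the sources are supported in $K$. We apply Lemma \ref{wp} with $j=4$ to the first equation and with $j=3$ to the second. The trace theorem then gives
\begin{equation}\label{lip}
\norm{L_\sigma a-L_{\tilde\sigma}a}_{H^2(\Sigma_0)}\le C_n\norm{\sigma-\tilde\sigma}_{C^5}\norm a_{H^6}.
\end{equation}

\emph{Covering numbers.} By the theorem of Kolmogorov and Tikhomirov \cite{KT}, a bounded set of $C^\kappa$ functions of three variables, supported in $K$, is covered by $\exp(C\varepsilon^{-3/(\kappa-5)})$ balls of radius $\varepsilon$ in $C^5$. Take $\varepsilon=J^{-k-4}$. We obtain a subset $\mathcal S_{n,J}\subset\mathcal S_n$, with at most $\exp(C_n\sqrt J)$ elements, which is $J^{-k-4}$-dense in $\mathcal S_n$ for the $C^5$ norm.

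\emph{Small values are unlikely.} Fix $\sigma\in\mathcal S_n$, and let $a$ have law $\mathbb P_k$. The coordinates of $L_\sigma a$ along the first $J$ left singular vectors of $L_\sigma$ are independent centred Gaussian variables, with standard deviations $s_1(\sigma),\dots,s_J(\sigma)$. Consequently
\begin{equation}\label{ball}
\mathbb P_k\Big(\norm{L_\sigma a}_{H^2(\Sigma_0)}\le J^{-k-3}\Big)\le\Big(\frac{J^{-k-3}}{s_J(\sigma)}\Big)^J\le\Big(\frac nJ\Big)^J .
\end{equation}

Now let $J\ge nC_n$, with $C_n$ from \eqref{lip}. If $a\in\mathcal N_n$, then \eqref{lip} provides $\tilde\sigma\in\mathcal S_{n,J}$ with $\norm{L_{\tilde\sigma}a}_{H^2(\Sigma_0)}\le J^{-k-3}$. By \eqref{ball}, the outer measure of $\mathcal N_n$ is at most
\[
\exp(C_n\sqrt J)\,(n/J)^J .
\]
This tends to zero as $J\to\infty$.
\end{proof}

\subsection{Completion of the proof of Theorems \ref{T1} and \ref{T2}}
Let $a\in\mathcal A_k$. We claim that there is $C$ such that, for $M_i\in\KK_i$ and every smooth $\delta$ (with scalar blocks in the isotropic case),
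\begin{equation}\label{main}
\norm{\delta}_{X_\vartheta}\le C\Big(\sum_{j\in\mathcal J}\norm{W(\sigma,U_0^j)}_{\HH}+\norm{W(\sigma,U_0^a)}_{L^2(\Sigma_0)}\Big).
\end{equation}
Taking $\delta=M_1-M_2$ then gives the estimate of Theorem \ref{T1} and \eqref{iso1}.

Suppose that \eqref{main} is false. Then there are triples $\sigma_n=(M_1^n,M_2^n,\delta_n)$, with $\norm{\delta_n}_{X_\vartheta}=1$, for which the norms on the right tend to zero. After extracting a subsequence, $M_i^n\to M_i\in\KK_i$ in $C^\infty$ and $\delta_n\to\delta$ in $X_0$. Lemma \ref{alg} with $s=0$ and Lemma \ref{fred} give
\[
1\le C\Big(\sum_{j\in\mathcal J}\norm{W(\sigma_n,U_0^j)}_{\HH}+\norm{\delta_n}_{X_0}\Big).
\]
Hence $\delta\ne0$.

Put $\sigma=(M_1,M_2,\delta)$, and let $U_0$ be any of the states in \eqref{main}. By Lemma \ref{wp}, $e^{tA_{M_2^n}}U_0$ converges to $e^{tA_2}U_0$ in the norm $\norm{\cdot}_{(4)}$. So the sources in \eqref{lin} converge in $L^2(Q)$. By \eqref{bound}, $W(\sigma_n,U_0)$ is bounded in $H^1(Q)$, and every weak limit solves \eqref{lin} for $\sigma$. It follows that $W(\sigma_n,U_0)\rightharpoonup W(\sigma,U_0)$ in $H^1(Q)$, and therefore
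\[
W(\sigma,U_0^j)=0\quad(j\in\mathcal J),\qquad W(\sigma,U_0^a)=0\qquad\text{on }\Sigma_0 .
\]
By Lemma \ref{reg}, the first equalities imply that $\delta$ is smooth. The last equality then contradicts Lemma \ref{gen}. This proves \eqref{main}.

We turn to the statements on smooth potentials. Fix $\KK_1$ and $\KK_2$. By \eqref{bound},
\[
\norm{W(\sigma,U_0^a)-W(\sigma,U_0^{\tilde a})}_{L^2(\Sigma_0)}\le C\norm{\delta}_{X_0}\norm{a-\tilde a}_{H^6}.
\]
For $\tilde a$ close to $a$ this term is absorbed by the left side of \eqref{main}. So the potentials for which \eqref{main} holds, with some constant, form an open subset of $H^6$. For every $k\ge5$ this subset contains $\mathcal A_k$, which is dense in $H^{k+1}$. Its intersection with $C^\infty$ is therefore open, and dense for each of the norms $H^{k+1}$. Hence it is open and dense in $C^\infty$.

It remains to prove \eqref{iso2}. Let $D$ be either field of $U_0^a$. If $D$ and $S_1$ are linearly independent on $K$, then $|\xi\times S_1|^2+|\xi\times D|^2\ge c|\xi|^2$ there. Since $\curl(dD)=\nabla d\times D+d\curl D$ for scalar $d$, we can solve for $\nabla d$ and obtain
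\[
\norm{\delta}_{H^2}\le C\big(\norm{\RR(\delta U_0^1)}_{H^1}+\norm{\RR(\delta U_0^a)}_{H^1}+\norm{\delta}_{H^1}\big).
\]
We apply Lemma \ref{fred} to both states, and we bound $\norm\delta_{H^1}\simeq\norm\delta_{X_0}$ by \eqref{main}. This gives \eqref{iso2}. \qed

\subsection{Necessity of the geometric condition}
We prove Theorem \ref{T3}(ii). Let $y=\gamma(0)$, and let $\xi_0$ be the covector dual to $\dot\gamma(0)$. Take a real, nonzero $\varphi\in C_c^\infty(\R^3)$ and set
\[
\delta_N(x)=N^{3/4}\varphi\big(\sqrt N(x-y)\big)\cos(N\xi_0\cdot x)\,\mathrm{Id}.
\]
For large $N$, this matrix is supported in $K$ and $\norm{\delta_N}_{L^2}\ge c>0$.

Let $U_0$ be one of the given smooth states and $U(t)=e^{tA_M}U_0$. For the triple $\sigma_N=(M,M,\delta_N)$,
\[
W(\sigma_N,U_0)(t)=\int_0^te^{(t-t')A_M}\RR\big(\delta_NU(t')\big)\,dt' .
\]
The field $\RR(\delta_NU(t'))$ is divergence free and supported in $K$. Its semiclassical wave front set, with parameter $1/N$, is contained in $\{(y,\pm\xi_0)\}$, uniformly in $t'$.

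In a medium with scalar impedance, divergence free solutions satisfy a second order system with scalar principal part $\p_t^2-\Delta_g$, see \cite{KLS}. By propagation of singularities, the integrand is $O(N^{-\infty})$, with all its derivatives, away from the two points $\gamma(\pm(t-t'))$. Since $|t-t'|\le T$, these points stay in a compact subset of $\Omega$, so no reflection intervenes. Thus
\[
\norm{W(\sigma_N,U_0)}_{H^s(\Gamma\times(-T,T))}=O(N^{-\infty}).
\]

For fixed $N$, Lemma \ref{wp} shows that $W((M,M-\varepsilon\delta_N,\delta_N),U_0)\to W(\sigma_N,U_0)$ in $C^\infty(\overline Q)$ as $\varepsilon\to0$. Choose $\varepsilon_N>0$ so small that the following two properties hold. The media $M_N=M-\varepsilon_N\delta_N$ belong to $\MM$ and tend to $M$. The error in the above limit is at most $1/N$ in $H^s(\Gamma\times(-T,T))$, for each of the finitely many states. Then, by \eqref{lin}, the differences of the measurements for $M$ and $M_N$ are $O(\varepsilon_N/N)$, whereas $\norm{M_N-M}_{L^2}\ge c\,\varepsilon_N$. \qed

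\end{document}
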